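\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ce}{{\mathcal C}}
\newcommand{\Pe}{{\mathbb P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}

\numberwithin{equation}{section}
\begin{document}

\title[Reflection and a problem of Erd\H{o}s and Hajnal]{Structural reflection and a problem\\ of Erd\H{o}s and Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Hajnal asked whether, given an infinite cardinal $\nu$ and a natural number $r$, every graph of sufficiently large chromatic number has a subgraph of chromatic number $\nu$ with no odd cycles of length at most $r$. We show that the answer is positive for all $r$ and all $\nu\leq\kappa$ whenever $\kappa$ is a Laver-indestructible supercompact cardinal. In fact, if $\chi(G)>\kappa\geq\chi(T)$, then $G$ has a subgraph of chromatic number $\chi(T)$ that maps homomorphically into $T$. The proof applies the reflection of $\Pi_1$ classes of structures both in $V$ and in a generic extension. It follows that a positive answer for all $\nu$ and $r$ is consistent, relative to Vop\v{e}nka's Principle for $\mathbf{\Pi_1}$ classes. In the resulting model, if $\nu$ is a singular cardinal in $C^{(3)}$, then every graph of chromatic number $\nu$ already has the required subgraphs. Whether ZFC alone gives a positive answer remains open.
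\end{abstract}
\maketitle

\section{Introduction}

For a graph $G$, let $\chi(G)$ denote its \emph{chromatic number}, that is, the least cardinal $\mu$ for which $G$ has a \emph{$\mu$-colouring}: a map from the vertices into $\mu$ that takes different values at adjacent vertices.\footnote{We work in ZFC. For large cardinals see \cite{Ka}, and for forcing see \cite{Ku}.} Our graphs have no loops or multiple edges, and subgraphs need not be induced. We use the same letter for a graph and for its set of vertices, write $u\sim_G v$ for adjacency, and write $G[X]$ for the subgraph induced on $X$. A graph has \emph{odd girth greater than $r$} if it has no odd cycle of length at most $r$. For $r=3$ this means that it is triangle-free.

Let us write $H\to T$ if there is a \emph{homomorphism} from $H$ into $T$, i.e., a map that sends adjacent vertices to adjacent vertices. If $H\to T$, then $\chi(H)\leq\chi(T)$. If moreover $T$ has odd girth greater than $r$, then so does $H$, because a closed walk of odd length contains an odd cycle that is no longer than the walk.

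Erd\H{o}s and Hajnal \cite{EH} proved that a graph of uncountable chromatic number contains every finite bipartite graph, hence every even cycle. They also proved that short odd cycles can be avoided.

\begin{theorem}[\cite{EH}]
\label{templates}
For every infinite cardinal $\nu$ and every $r<\omega$ there is a graph of chromatic number $\nu$ and odd girth greater than $r$.
\end{theorem}

They then asked whether such graphs occur inside every graph of large chromatic number (see \cite{E1}, \cite{E3}, and \cite{Bl}, Problems 740 and 1175):
\begin{quote}
\emph{Given an infinite cardinal $\nu$ and $r<\omega$, is there a cardinal $\lambda$ such that every graph of chromatic number at least $\lambda$ has a subgraph of chromatic number $\nu$ and odd girth greater than $r$?}
\end{quote}
We will call this the \emph{Erd\H{o}s--Hajnal problem}. Its \emph{sharp form} at $\nu$ asks for such a subgraph, for every $r$, in every graph of chromatic number $\nu$.

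R\"odl \cite{R} proved that every graph of infinite chromatic number has a triangle-free subgraph of infinite chromatic number. Komj\'ath and Shelah \cite{KS} showed that the sharp form can fail at $\aleph_1$: consistently, there is a graph of chromatic number $\aleph_1$ whose triangle-free subgraphs are all countably chromatic. Even the exact value $\nu$ is not to be had for free, since by a result of Komj\'ath \cite{Ko} a graph of chromatic number $\aleph_2$ may have no subgraph of chromatic number $\aleph_1$. These examples leave open whether some larger $\lambda$ works. As far as we know, for uncountable $\nu$ no such $\lambda$ was known to exist in any model of ZFC, even when $\nu=\aleph_1$ and $r=3$.

We shall work with a stronger statement, which does not mention cycles.

\begin{definition}
For cardinals $\nu\geq 2$ and $\lambda$, let $EH(\nu,\lambda)$ assert that whenever $T$ and $G$ are graphs with $\chi(T)=\nu$ and $\chi(G)\geq\lambda$, there is a subgraph $H$ of $G$ such that $H\to T$ and $\chi(H)=\nu$.

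Let $EH$ assert that for every $\nu\geq 2$ there is some $\lambda$ such that $EH(\nu,\lambda)$.
\end{definition}

Taking for $T$ the graphs of Theorem \ref{templates}, we have the following.

\begin{proposition}
\label{implies}
If $\nu$ is infinite and $EH(\nu,\lambda)$ holds, then $\lambda$ answers the Erd\H{o}s--Hajnal problem for $\nu$ and every $r$.
\end{proposition}

Our main result (Theorem \ref{main} and Corollary \ref{consistency}) is that if $\kappa$ is a Laver-indestructible supercompact cardinal, then $EH(\nu,\kappa^+)$ holds for all $2\leq\nu\leq\kappa$. Hence $EH$ is consistent, relative to a proper class of supercompact cardinals.

The compactness property we use fits the framework of Bagaria's \cite{B}, which, building on \cite{M} and \cite{BCMR}, treats supercompact and $C^{(n)}$-extendible cardinals as cardinals that reflect definable classes of structures. The graphs with no $\mu$-colouring form a $\Pi_1$ class, so each of them contains a copy of a small member of the class. This makes a suitable subgraph of $G$ small once we have one, but it does not produce one. We produce it by forcing a generic map from $G$ into $T$ and keeping the edges that are sent to edges. Reflection in $V$ shows that this subgraph cannot be forced to have a $\mu$-colouring. Reflection in the extension then yields a piece of it that has no $\mu$-colouring and is small enough to belong to $V$.

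In Section \ref{sectionreflecting} we isolate the reflection property that is needed, and in Sections \ref{sectionlabellings} and \ref{sectionmain} we carry out the argument. In Section \ref{sectionsharp} we use the classes $C^{(n)}$ of \cite{B} to locate cardinals at which the sharp form holds. In the last section we apply the same method to orientations of graphs.

Let us be explicit about what is not proved. For uncountable $\nu$ our results show that the Erd\H{o}s--Hajnal problem has no counterexample provable in ZFC, provided the large cardinals involved are consistent. They do not show that a positive answer is a theorem of ZFC, nor that it is independent of ZFC.

\section{Cohen-reflecting cardinals}
\label{sectionreflecting}

It will be convenient to colour slightly more general objects. A \emph{hypergraph} is a set together with a family of finite subsets of it, its \emph{edges}, each having at least two elements. A \emph{$\mu$-colouring} of it is a map into $\mu$ that is constant on no edge. The hypergraph \emph{induced} on a subset $Y$ has as edges those contained in $Y$.

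\begin{definition}
An infinite cardinal $\kappa$ \emph{reflects colourings} if for every cardinal $\mu<\kappa$, every hypergraph with no $\mu$-colouring has an induced subhypergraph of cardinality less than $\kappa$ with no $\mu$-colouring.
\end{definition}

This is an instance of the following reflection principle.

\begin{theorem}[\cite{BCMR}; see \cite{B}, Theorem 4.5]
\label{reflection}
Let $\kappa$ be supercompact, and let $\Ce$ be a class of structures of a fixed type $\tau\in V_\kappa$ that is $\Sigma_2$ definable with parameters in $V_\kappa$. Then every member of $\Ce$ admits an elementary embedding from some member of $\Ce\cap V_\kappa$.
\end{theorem}

\begin{proposition}
\label{reflects}
The cardinal $\omega$ reflects colourings, and so does every supercompact cardinal.
\end{proposition}

\begin{proof}
For $\omega$ this is the theorem of de Bruijn and Erd\H{o}s \cite{dBE}, whose proof applies to hypergraphs: if $\mu$ is finite, then $\mu^X$ is compact, and each edge imposes a closed condition.

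Let $\kappa$ be supercompact and $\mu<\kappa$. View a hypergraph on $X$ as a structure $\langle X,E_n\rangle_{2\leq n<\omega}$, where $E_n$ consists of the $n$-tuples that list an edge without repetitions. Having no $\mu$-colouring says that every function from $X$ into $\mu$ is constant on one of these tuples, and this is $\Pi_1$ in parameters from $V_\kappa$. So by Theorem \ref{reflection}, a hypergraph with no $\mu$-colouring admits an embedding from one in $V_\kappa$ with no $\mu$-colouring. The range of the embedding is as required.
\end{proof}

As is well known, strong compactness suffices for this particular class. Given $\mu$-colourings $c_Y$ of the hypergraphs induced on all $Y\in\mathcal{P}_\kappa(X)$, their pointwise limit along a fine $\kappa$-complete ultrafilter is a $\mu$-colouring of the whole hypergraph.

\medskip

Suppose now that $\kappa$ is either $\omega$ or (strongly) inaccessible. For sets $I$ and $J$ with $0<|J|<\kappa$, let $\Pe_\kappa(I,J)$ be the set of partial functions from $I$ into $J$ of cardinality less than $\kappa$, ordered by reverse inclusion. This forcing is $\kappa$-directed closed and, since $|J|^{<\kappa}\leq\kappa$, it has the $\kappa^+$-chain condition (see \cite{Ku}, VII.6). It adds a total function $t:I\to J$, which we call the \emph{generic labelling}. By closure, every subset of $V$ of cardinality less than $\kappa$ in $V[t]$ belongs to $V$. In particular, $t\restriction Y\in V$ whenever $Y\subseteq I$ has cardinality less than $\kappa$.

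\begin{definition}
A cardinal $\kappa$ is \emph{Cohen-reflecting} if it is either $\omega$ or inaccessible, and every $\Pe_\kappa(I,J)$ as above forces that $\kappa$ reflects colourings.
\end{definition}

Taking $I=\emptyset$, we see that a Cohen-reflecting cardinal reflects colourings in $V$. Recall that a supercompact cardinal $\kappa$ is \emph{Laver-indestructible} if it remains supercompact after every $\kappa$-directed closed set forcing. Proposition \ref{reflects}, applied in the generic extensions, gives the following.

\begin{proposition}
\label{examples}
The cardinal $\omega$ is Cohen-reflecting, and so is every Laver-indestructible supercompact cardinal.
\end{proposition}

Indestructibility can be arranged by forcing.

\begin{theorem}
\label{preparation}
$ $
\begin{enumerate}
\item \emph{(Laver \cite{L})} If $\kappa$ is supercompact, then it is a Laver-indestructible supercompact cardinal in some set-forcing extension.
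\item \emph{(Apter \cite{A})} There is a class-forcing extension satisfying ZFC in which every supercompact cardinal of the ground model is supercompact and Laver-indestructible, and every measurable limit of supercompact cardinals of the ground model is strongly compact.
\end{enumerate}
\end{theorem}

\section{Generic labellings}
\label{sectionlabellings}

In the extension, the colour of a vertex depends on at most $\kappa$ values of the generic labelling. The next lemma puts this standard consequence of the chain condition in a form that lets us choose a small set of labels freely.

\begin{lemma}
\label{local}
Let $\kappa$ be $\omega$ or inaccessible, let $\Pe=\Pe_\kappa(I,J)$, and let $\dot c$ be a $\Pe$-name that is forced to be a function from a set $W\in V$ into a cardinal $\mu$. Then there are sets $N(v)\subseteq I$, for $v\in W$, each of cardinality at most $\kappa$, with the following property.

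Whenever $X\subseteq W$ and $Y\subseteq I$ have cardinality less than $\kappa$, there are a condition $q$ with $\dom(q)\cap Y=\emptyset$ and functions $c_s:X\to\mu$, one for each $s:Y\to J$, such that:
\begin{enumerate}
\item $q\cup s$ forces that $\dot c\restriction X=c_s$.
\item If $v\in X$, and $s$ and $s'$ agree on $Y\cap N(v)$, then $c_s(v)=c_{s'}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $v\in W$ choose a maximal antichain $A_v$ of conditions that decide $\dot c(v)$, and let
$$N(v)=\bigcup\{\dom(a):a\in A_v\}.$$
By the chain condition, $|N(v)|\leq\kappa$.

Given $X$ and $Y$, let $\langle (s_\xi,v_\xi):\xi<\delta\rangle$ list all pairs $(s,v)$ with $s:Y\to J$ and $v\in X$. Since $\kappa$ is $\omega$ or inaccessible, we may take $\delta<\kappa$. We define a $\subseteq$-increasing sequence of conditions $q_\xi$, for $\xi\leq\delta$, with domains disjoint from $Y$. Start with $q_0=\emptyset$ and take unions at limits, which is possible because $\kappa$ is regular. Given $q_\xi$, pick $a\in A_{v_\xi}$ compatible with $q_\xi\cup s_\xi$, and let
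$$q_{\xi+1}=q_\xi\cup (a\restriction (I\setminus Y)).$$
As $s_\xi$ is defined on all of $Y$, we have $a\subseteq q_{\xi+1}\cup s_\xi$.

Let $q=q_\delta$. For every $s:Y\to J$ and $v\in X$ there is now a member $a$ of $A_v$ contained in $q\cup s$, and it is unique. Let $c_s(v)$ be the value that $a$ forces for $\dot c(v)$. Then (1) holds. If $s'$ agrees with $s$ on $Y\cap N(v)$, then $a\subseteq q\cup s'$ too, since $\dom(a)\subseteq N(v)$. This gives (2).
\end{proof}

We also need to organize these dependencies. If $F:W\to\mathcal{P}(W)$, a set $Z\subseteq W$ is \emph{free} for $F$ if $u\notin F(v)$ for all distinct $u,v\in Z$. Part (2) of the next lemma is a case of a theorem of Fodor \cite{F}, and will be used only in Section \ref{sectionorientations}.

\begin{lemma}
\label{heights}
Let $\kappa$ be infinite, and let $F:W\to\mathcal{P}(W)$ satisfy $|F(v)|\leq\kappa$ for all $v$.
\begin{enumerate}
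\item There is a function $h$ from $W$ into the ordinals, with fibres of cardinality at most $\kappa$, such that $h(u)\leq h(v)$ whenever $u\in F(v)$.
\item $W$ is the union of $\kappa^+$ sets that are free for $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Enumerate $W$ as $\langle w_\xi:\xi<\theta\rangle$, and let $D_\xi$ be the least set containing $w_\xi$ such that $F(v)\subseteq D_\xi$ for all $v\in D_\xi$. Then $|D_\xi|\leq\kappa$. Let $h(v)$ be the least $\xi$ with $v\in D_\xi$.

(2). Define $g:W\to\kappa^+$ on one fibre of $h$ at a time, in increasing order. When we reach a fibre $D$, the function $g$ is already defined on the set $\bigcup_{v\in D}F(v)\setminus D$, where it takes at most $\kappa$ values. Let $g\restriction D$ be one-to-one and avoid those values. Then every fibre of $g$ is free.
\end{proof}

\section{The Erd\H{o}s--Hajnal problem}
\label{sectionmain}

The following lemma is the only place where the chromatic number of $T$ is used. It will tell us how to label a vertex, given the set $P$ of pairs (label, colour) that occur at its earlier neighbours.

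\begin{lemma}
\label{label}
Suppose $\chi(T)>\mu$. For every $P\subseteq T\times\mu$ there is a vertex $x_P\in T$ such that, for every $i<\mu$, if $(x_P,i)\in P$, then $(y,i)\in P$ for some $y\sim_T x_P$.
\end{lemma}

\begin{proof}
Otherwise, for each $x\in T$ we can choose $f(x)<\mu$ so that $(x,f(x))\in P$, while $(y,f(x))\notin P$ for all $y\sim_T x$. If $x\sim_T y$, then $(y,f(y))\in P$ and $(y,f(x))\notin P$, so $f(x)\neq f(y)$. Thus $f$ is a $\mu$-colouring of $T$, a contradiction.
\end{proof}

\begin{proposition}
\label{core}
Let $\kappa$ be Cohen-reflecting, and let $\mu$ be a cardinal with $0<\mu<\kappa$. If $\chi(T)>\mu$ and $\chi(G)>\kappa$, then $G$ has a subgraph $H$ such that $|H|<\kappa$, $H\to T$, and $\chi(H)>\mu$.
\end{proposition}

\begin{proof}
Since $\kappa$ reflects colourings, we may replace $T$ by a subgraph and assume that $|T|<\kappa$. Let $\Pe=\Pe_\kappa(G,T)$. For a partial function $s$ from $G$ into $T$, let $H_s$ be the graph on $\dom(s)$ in which $u$ and $v$ are adjacent if and only if
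$$u\sim_G v\quad\mbox{and}\quad s(u)\sim_T s(v).$$
Then $H_s$ is a subgraph of $G$, and $s$ witnesses that $H_s\to T$. So it suffices to find $s\in\Pe$ with $\chi(H_s)>\mu$. Assume there is none. We will show that $\chi(G)\leq\kappa$.

Let $t:G\to T$ be any generic labelling. If $Y\in V[t]$ is a subset of $G$ of cardinality less than $\kappa$, then $t\restriction Y\in\Pe$, and so $H_t[Y]=H_{t\restriction Y}$ has a $\mu$-colouring. Since $\kappa$ reflects colourings in $V[t]$, the graph $H_t$ has a $\mu$-colouring there. We may therefore fix a name $\dot c$ that every condition forces to be a $\mu$-colouring of $H_{\dot t}$.

From now on we work in $V$. Lemma \ref{local}, with $I=W=G$, gives sets $N(v)\subseteq G$. Let $h$ be given by Lemma \ref{heights} (1) for the map $v\mapsto N(v)$. Let $G'$ be the graph obtained from $G$ by deleting the edges $\{u,v\}$ with $h(u)=h(v)$, and let $\rho=|T\times\mu|$, so that $\rho<\kappa$.

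We claim that $\chi(G'[X])\leq\rho$ for every $X\subseteq G$ of cardinality less than $\kappa$. Apply Lemma \ref{local} with $Y=X$ to obtain $q$ and the functions $c_s$. For every $s:X\to T$, the condition $q\cup s$ forces that $H_{\dot t}[X]=H_s$ and $\dot c\restriction X=c_s$. Hence
\begin{equation}
\label{proper}
c_s\mbox{ is a $\mu$-colouring of }H_s.
\end{equation}

We now choose a particular $s:X\to T$, by recursion on $h$. Suppose $s$ has been defined on $X_\xi=\{u\in X:h(u)<\xi\}$. If $u\in X_\xi$, then $X\cap N(u)\subseteq X_\xi$. So by Lemma \ref{local} (2), the value $c_{s'}(u)$ is the same for all $s':X\to T$ that extend $s\restriction X_\xi$. Call this value $c(u)$. For each $v\in X$ with $h(v)=\xi$, put
$$P(v)=\{(s(u),c(u)):u\in X_\xi\mbox{ and }u\sim_G v\}$$
and let $s(v)=x_{P(v)}$, as given by Lemma \ref{label}. This completes the recursion. Note that $c(u)=c_s(u)$ for all $u\in X$, where $s$ is the resulting function.

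Let us check that $v\mapsto (s(v),c_s(v))$ is a colouring of $G'[X]$. Suppose that $u,v\in X$ are adjacent in $G$, that $h(u)<h(v)$, and that both receive the pair $(x,i)$. Then $x=x_{P(v)}$, and $u$ witnesses that $(x,i)\in P(v)$. By Lemma \ref{label} there is $y\sim_T x$ with $(y,i)\in P(v)$. This means that some $w\in X$ satisfies
$$w\sim_G v,\qquad s(w)=y\sim_T s(v),\qquad c_s(w)=i=c_s(v).$$
So $w$ and $v$ are adjacent in $H_s$ and have the same colour, contrary to (\ref{proper}). This proves the claim.

Since $\kappa$ reflects colourings in $V$, the claim implies that $G'$ has a $\rho$-colouring $d$. Let $e:G\to\kappa$ be one-to-one on each fibre of $h$. The endpoints of an edge of $G$ are separated by $d$ if they lie in different fibres, and by $e$ otherwise. Hence $\chi(G)\leq\rho\cdot\kappa=\kappa$, a contradiction.
\end{proof}

\begin{theorem}
\label{main}
Let $\kappa$ be Cohen-reflecting. If $2\leq\chi(T)\leq\kappa<\chi(G)$, then $G$ has a subgraph $H$ such that $H\to T$, $\chi(H)=\chi(T)$, and $|H|\leq\kappa$. In particular, $EH(\nu,\kappa^+)$ holds whenever $2\leq\nu\leq\kappa$.
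\end{theorem}

\begin{proof}
By recursion on the cardinals $\mu$ with $0<\mu<\chi(T)$, choose pairwise vertex-disjoint subgraphs $H_\mu$ of $G$ such that $|H_\mu|<\kappa$, $H_\mu\to T$, and $\chi(H_\mu)>\mu$. At stage $\mu$ fewer than $\kappa$ vertices have been used, because $\kappa$ is regular. So the graph induced on the remaining vertices still has chromatic number greater than $\kappa$, and Proposition \ref{core} applies to it.

Let $H$ be the union of the graphs $H_\mu$. Then $|H|\leq\kappa$ and, the union being disjoint, $H\to T$. Hence $\chi(H)\leq\chi(T)$. Equality holds because $\chi(H)>\mu$ for every $\mu<\chi(T)$.
\end{proof}

Recall that $VP(\mathbf{\Pi_1})$, Vop\v{e}nka's Principle for classes that are $\Pi_1$ definable with parameters, is equivalent to the existence of a proper class of supercompact cardinals (\cite{B}, Corollary 4.7).

\begin{corollary}
\label{consistency}
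$ $
\begin{enumerate}
\item Let $\kappa$ be a Laver-indestructible supercompact cardinal. For every infinite $\nu\leq\kappa$ and every $r<\omega$, each graph of chromatic number greater than $\kappa$ has a subgraph of chromatic number $\nu$ and odd girth greater than $r$.
\item If there is a proper class of Laver-indestructible supercompact cardinals, then $EH$ holds. Hence the Erd\H{o}s--Hajnal problem has a positive answer for all $\nu$ and $r$.
\item If ZFC plus $VP(\mathbf{\Pi_1})$ is consistent, then so is ZFC plus $EH$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) and (2) follow from Theorem \ref{main} and Propositions \ref{examples} and \ref{implies}. Then (3) follows from (2) and Theorem \ref{preparation} (2).
\end{proof}

For $\nu=\aleph_1$ a single supercompact cardinal is enough for the consistency result, by Theorem \ref{preparation} (1). The case $\kappa=\omega$ of Theorem \ref{main} needs no additional hypothesis, and gives the following in ZFC.

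\begin{corollary}
$EH(\nu,\aleph_1)$ holds whenever $2\leq\nu\leq\aleph_0$. In particular, for every $r<\omega$, each graph of uncountable chromatic number has a subgraph of chromatic number $\aleph_0$ and odd girth greater than $r$.
\end{corollary}

For uncountable chromatic numbers, the bound on the size of $H$ in Theorem \ref{main} cannot be obtained in ZFC. Indeed, Shelah \cite{Sh} proved that if $V=L$, then for every uncountable regular $\theta$ that is not weakly compact there is a graph of cardinality and chromatic number $\theta$ whose subgraphs of smaller cardinality are all countably chromatic. So, granted the consistency of a supercompact cardinal, the following statement is independent of ZFC: there is a cardinal $\kappa$ such that every graph of chromatic number greater than $\kappa$ has an uncountably chromatic triangle-free subgraph with at most $\kappa$ vertices. We do not know whether $EH$ itself, which puts no bound on $|H|$, holds in $L$.

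\section{$C^{(3)}$ and the sharp form}
\label{sectionsharp}

Although the sharp form can fail at $\aleph_1$, it holds at suitable closure points of the bounds just obtained. Let us say that an uncountable limit cardinal $\theta$ is \emph{$EH$-closed} if for every infinite $\nu<\theta$ there is $\lambda<\theta$ such that $EH(\nu,\lambda)$.

\begin{theorem}
\label{sharp}
Suppose that $\theta$ is $EH$-closed, and that either $\theta$ is singular, or $\theta$ is regular and reflects colourings. Then for every $r<\omega$, each graph of chromatic number $\theta$ has a subgraph of chromatic number $\theta$ and odd girth greater than $r$.
\end{theorem}

\begin{proof}
Let $\chi(G)=\theta$ and $\delta=\cf(\theta)$. Fix an increasing sequence $\langle\nu_i:i<\delta\rangle$ of infinite cardinals cofinal in $\theta$, and cardinals $\lambda_i<\theta$ such that $EH(\nu_i,\lambda_i)$. It is enough to find pairwise disjoint sets $W_i\subseteq G$, for $i<\delta$, with $\chi(G[W_i])\geq\lambda_i$. For then Proposition \ref{implies} gives a subgraph of $G[W_i]$ of chromatic number $\nu_i$ and odd girth greater than $r$, and the union of these subgraphs is as required.

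If $\theta$ is regular and reflects colourings, we choose the sets $W_i$ recursively, each of cardinality less than $\theta$. At stage $i$ the unused vertices induce a graph of chromatic number $\theta>\lambda_i$, and reflection provides $W_i$.

Suppose $\theta$ is singular, and let $c$ be a $\theta$-colouring of $G$. For $k<\delta$, let $Z_k$ be the set of vertices $v$ for which $k$ is least with $c(v)<\nu_k$, and let $\chi_k=\chi(G[Z_k])$. Then $\chi_k\leq\nu_k<\theta$, and
$$\theta=\chi(G)\leq\delta\cdot\sup_{k<\delta}\chi_k.$$
Since $\delta<\theta$, the cardinals $\chi_k$ are unbounded in $\theta$, whereas any fewer than $\delta$ of them are bounded. So we can recursively choose distinct indices $k(i)$, for $i<\delta$, with $\chi_{k(i)}\geq\lambda_i$. Let $W_i=Z_{k(i)}$.
\end{proof}

To find $EH$-closed cardinals we compute the complexity of $EH$. As in \cite{B}, let $C^{(n)}$ be the class of ordinals $\alpha$ such that $V_\alpha$ is a $\Sigma_n$-elementary substructure of $V$. If $\alpha\in C^{(1)}$, then $\alpha$ is an uncountable strong limit cardinal and $V_\alpha=H_\alpha$. So $V_\alpha$ is correct about subgraphs, homomorphisms, and chromatic numbers of the graphs that belong to it. Thus $EH(\nu,\lambda)$ holds if and only if
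$$\forall\alpha\,\forall x\,(\alpha\in C^{(1)}\wedge x=V_\alpha\wedge\nu,\lambda\in x\ \to\ x\models EH(\nu,\lambda)).$$
Since both $\alpha\in C^{(1)}$ and $x=V_\alpha$ are $\Pi_1$ (\cite{B}, Section 1), the statement $EH(\nu,\lambda)$ is $\Pi_2$. Hence $\exists\lambda\, EH(\nu,\lambda)$ is $\Sigma_3$.

\begin{corollary}
\label{C3}
The sharp form holds at $\theta$ in each of the following cases:
\begin{enumerate}
\item $EH$ holds and $\theta$ is a singular cardinal in $C^{(3)}$.
\item $EH$ holds and $\theta$ is extendible.
\item $\theta$ is a limit of Laver-indestructible supercompact cardinals, and is either singular or strongly compact.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $EH$ holds and $\theta\in C^{(3)}$. For each infinite $\nu<\theta$, the true $\Sigma_3$ statement $\exists\lambda\,EH(\nu,\lambda)$ holds in $V_\theta$, and a witness in $V_\theta$ is a witness in $V$. So $\theta$ is $EH$-closed, and (1) follows from Theorem \ref{sharp}. So does (2), because an extendible cardinal is supercompact and belongs to $C^{(3)}$ (\cite{B}, Section 3). In case (3), $\theta$ is $EH$-closed by Theorem \ref{main}, and we saw in Section \ref{sectionreflecting} that strongly compact cardinals reflect colourings.
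\end{proof}

In particular, in the model of Corollary \ref{consistency} (3) the sharp form holds at a proper class of cardinals. By Theorem \ref{preparation} (2), it is also consistent that it holds at an inaccessible cardinal, relative to a measurable limit of supercompact cardinals. We do not know whether it can hold at a successor cardinal.

\section{On orientations of graphs}
\label{sectionorientations}

The \emph{dichromatic number} of a directed graph is the least number of colours needed to colour its vertices so that no directed cycle is monochromatic. Erd\H{o}s and Neumann-Lara asked whether every finite graph of sufficiently large chromatic number has an orientation of large dichromatic number (see \cite{E2}). Soukup \cite{So} studied the question for uncountable chromatic numbers, and showed that it is independent of ZFC whether every graph of cardinality and chromatic number $\aleph_1$ has an orientation of uncountable dichromatic number. By labelling edges instead of vertices we obtain a result for graphs of any size.

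\begin{theorem}
\label{orientations}
If $\kappa$ is Cohen-reflecting and $\chi(G)>\kappa^+$, then $G$ has an orientation of dichromatic number at least $\kappa$.
\end{theorem}

\begin{proof}
It suffices to show that for every cardinal $\mu$ with $0<\mu<\kappa$, every such $G$ has a subgraph of cardinality less than $\kappa$ with an orientation of dichromatic number greater than $\mu$. We can then choose these subgraphs pairwise vertex-disjoint, as in the proof of Theorem \ref{main}, and orient the remaining edges arbitrarily.

Suppose this fails for $\mu$ and $G$. Let $I$ be the set of edges of $G$. Using a fixed linear ordering of the vertices, identify the orientations of a set $Y\subseteq I$ with the functions from $Y$ into $2$. Let $t$ be the generic orientation added by $\Pe_\kappa(I,2)$, and consider in $V[t]$ the hypergraph on $G$ whose edges are the vertex sets of the directed cycles. On any set of fewer than $\kappa$ vertices, $t$ restricts to an orientation that belongs to $V$, so the induced hypergraph has a $\mu$-colouring. Since $\kappa$ reflects colourings in $V[t]$, there is a name $\dot c$ that is forced to be a map from $G$ into $\mu$ with no monochromatic directed cycle.

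Let the sets $N(v)\subseteq I$ be given by Lemma \ref{local}, and let $F(v)$ be the set of endpoints of the edges in $N(v)$. By Lemma \ref{heights} (2), $G$ is the union of $\kappa^+$ sets that are free for $F$, and one of them must induce a graph of chromatic number greater than $\kappa^+$. Reflecting in $V$, we obtain a free set $X$ of cardinality less than $\kappa$ with $\chi(G[X])>2\cdot\mu$.

Let $Y$ be the set of edges of $G[X]$, and take $q$ and the functions $c_s$ as in Lemma \ref{local}. If $v\in X$, then $Y\cap N(v)=\emptyset$, since an edge in the intersection would have an endpoint in $X\cap F(v)$ different from $v$. Hence all the functions $c_s$ are equal to a single $c:X\to\mu$. As $\chi(G[X])>2\cdot\mu$, some fibre of $c$ induces a graph that is not bipartite, and so contains a cycle. Choose $s:Y\to 2$ so that this cycle is directed. Then $q\cup s$ forces that $\dot c$ is constant on a directed cycle, a contradiction.
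\end{proof}

Thus ZFC proves that every graph of chromatic number greater than $\aleph_1$ has an orientation of infinite dichromatic number. And if there is a proper class of Laver-indestructible supercompact cardinals, then for every cardinal $\nu$, all graphs of sufficiently large chromatic number have an orientation of dichromatic number at least $\nu$.

\medskip

In both Proposition \ref{core} and Theorem \ref{orientations}, indestructibility serves only to obtain the name $\dot c$. We do not know whether it can be replaced by stronger reflection in $V$ itself. In particular, we do not know whether $EH$ follows from the existence of a $C^{(n)}$-extendible cardinal for some $n$, or from the full Vop\v{e}nka Principle.

\end{document}
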